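\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Quantum cohomology and the rigidity\\ of monotone toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\QH}{\mathrm{QH}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\hw}{\widehat{w}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\medskip\noindent{\bf Step~#1.} {\it #2}\par\smallskip\noindent}

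\begin{document}

\maketitle

\begin{abstract}
We prove a converse to Batyrev's formula. A Fano manifold with the quantum
cohomology and the Chern classes of a monotone toric manifold is biholomorphic
to it if and only if it carries a K\"ahler--Ricci soliton. An extremal K\"ahler
metric in any class also suffices. No torus action is assumed. Hence a monotone
symplectic toric manifold supports exactly one K\"ahler--Ricci soliton up to
symplectomorphism, even when the complex structure is allowed to vary.
\end{abstract}


\section{Introduction}

Fix a lattice $\Lambda$ of rank $k$ and vectors $w_1,\dots,w_N$ in the dual
lattice $\Lambda^*$. They are the weights of a diagonal action of
$T:=\Lambda\otimes\C^*$ on $\C^N$. Put
$$
     \tau:=\sum_{\nu=1}^Nw_\nu,\qquad n:=N-k,\qquad
     d_\nu:=\inner{w_\nu}{d}\quad\text{for }d\in\Lambda.
$$
Suppose that the maximal compact subgroup of $T$ has a proper moment map, that
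it acts freely on the level set of $\tau$, and that each coordinate hyperplane
meets this level set. The quotient $Y$ is a monotone toric manifold of complex
dimension $n$. In other words it is a toric Fano manifold, and every toric Fano
manifold is of this form. One has $H_2(Y;\Z)=\Lambda$, $H^2(Y;\Z)=\Lambda^*$,
and $c(TY)=\prod_\nu(1+w_\nu)$. Batyrev's formula says that the small quantum
cohomology $\QH^*(Y)=H^*(Y;\C)\otimes\C[\Lambda]$ is the $\C[\Lambda]$-algebra
generated by $\Lambda^*$ with the relations
\begin{equation}\label{eq:batyrev}
     \prod_{d_\nu>0}w_\nu^{*d_\nu}=q^d\prod_{d_\nu<0}w_\nu^{*|d_\nu|},
     \qquad d\in\Lambda.
\end{equation}
It was proposed in~\cite{BATYREV}. Proofs were given by
Givental~\cite{GIVENTAL}, by Cieliebak and Salamon~\cite{CS} (for minimal Chern
number at least two, by wall crossing for symplectic vortices), and by McDuff
and Tolman~\cite{MT}.

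These proofs lead from the torus action to the curve counts. Our aim is to
recover the torus action from the curve counts. Call a Fano manifold $X$
{\bf modelled on $Y$} if there is an isomorphism of graded rings
$$
     H^*(X;\Z)/\text{torsion}\cong H^*(Y;\Z)
$$
which preserves the total Chern class and the genus zero three point
Gromov--Witten invariants. Curve classes are taken modulo torsion and are
identified by duality. Every Fano manifold that is symplectically deformation
equivalent to $Y$ is modelled on $Y$. (The algebraic and symplectic invariants
agree by~\cite{SIEBERT}.) This applies to each integrable complex structure that
is compatible with the monotone symplectic form of $Y$.

\begin{theorem}[Rigidity]\label{thm:rigid}
For a Fano manifold $X$ modelled on $Y$ the following are equivalent.

\smallskip\noindent{\bf (i)}
$X$ is biholomorphic to $Y$.

\smallskip\noindent{\bf (ii)}
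$X$ carries a K\"ahler--Ricci soliton.

\smallskip\noindent{\bf (iii)}
For some initial metric in the class $2\pi c_1(X)$ the normalized
K\"ahler--Ricci flow has uniformly bounded curvature.

\smallskip\noindent{\bf (iv)}
There is an algebraic torus $S\subset\Aut(X)$, possibly trivial, whose Lie
algebra contains all $S$-invariant holomorphic vector fields.

\smallskip\noindent
These conditions hold whenever $\Aut(X)$ is reductive, and whenever $X$ has an
extremal K\"ahler metric in some K\"ahler class.
\end{theorem}

K\"ahler--Einstein metrics count as solitons. Condition~(iv) does not postulate
any symmetry, since every manifold without holomorphic vector fields satisfies
it.

\begin{corollary}[Uniqueness of Solitons]\label{cor:unique}
Let $(M,\omega)$ be a closed symplectic toric manifold with
$[\omega]=2\pi c_1(M)$. Up to symplectomorphism there is exactly one compatible
integrable complex structure $J$ on $M$ such that $\omega(\cdot,J\cdot)$ is a
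K\"ahler--Ricci soliton.
\end{corollary}

The torus is supplied by the next result, which needs none of the
conditions~(i)--(iv).

\begin{theorem}[Vector Fields]\label{thm:fields}
Let $X$ be a Fano manifold modelled on $Y$. Then every algebraic torus
$S\subset\Aut(X)$ satisfies
$$
     \dim H^0(X,TX)^S\ge n+\dim H^1(X,TX)^S.
$$
\end{theorem}

To prove this we show that each $\C^*$-action on $X$ obeys an equivariant
version of~(\ref{eq:batyrev}). The equivariant quantum connection and its shift
operator form a system of difference equations of rank one. Such a system is
described by a product of Gamma functions, and~(\ref{eq:batyrev}) prevents any
cancellation among the Gamma factors in the nonequivariant limit. This
determines the weights of the action at the fixed points. The index theorem and
Nakano's vanishing theorem then produce the vector fields.

\medskip\noindent{\bf Remark.}
We have not been able to decide whether {\it every} Fano manifold modelled on
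$Y$ is biholomorphic to $Y$. By Theorem~\ref{thm:rigid}, a counterexample would
carry no soliton and no extremal metric, and it would have a nontrivial action
of the additive group commuting with a maximal torus.

\medskip
The prototype of Theorem~\ref{thm:rigid} is the characterization of projective
space by Hirzebruch--Kodaira~\cite{HK} and Yau~\cite{YAU}. Toric Fano manifolds
are known to be locally rigid~\cite{BB,DFH}, but this says nothing about complex
structures far from the toric one. The closest earlier result is due to
Cho~\cite{CHO}. He proves that two toric Fano manifolds with the same cohomology
ring and Chern classes are isomorphic, and so answers McDuff's
question~\cite{MCDUFF} on the uniqueness of monotone toric structures. His
theorem needs no Gromov--Witten invariants, but both manifolds are assumed to be
toric. Here the toric structure on $X$ is the conclusion. For a fixed complex
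structure the uniqueness of solitons is due to Tian and Zhu~\cite{TZ1,TZ2}.

Theorem~\ref{thm:rigid} fails if one only asks that $-K_X$ be nef and big: the
Hirzebruch surface $\mathbb F_2$ deforms to $\PP^1\times\PP^1$ and
satisfies~(iv). The theorem and Corollary~\ref{cor:unique} also fail for
homogeneous spaces in place of toric manifolds. The Grassmannian of isotropic
planes in $\C^7$ specializes to a different, horospherical, Fano
manifold~\cite{PP}, and both carry solitons~\cite{DELCROIX}.

The shift operators go back to Seidel's representation~\cite{SEIDEL} and
to~\cite{OP,BMO}. We use them in the form given by Iritani~\cite{IRITANI}, and
combine them with the Novikov variables as in~\cite{IRITANI2}. The passage from
differential equations on a torus to difference equations is the algebraic
Mellin transform of Loeser and Sabbah~\cite{LS}. The comparison of a circle
action with a linear model is a theme of Petrie~\cite{PETRIE} and
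Hattori~\cite{HATTORI}.

Section~\ref{sec:connection} sets up the equivariant quantum connection. The
Gamma factors are computed in Section~\ref{sec:gamma} and the fixed point data
in Section~\ref{sec:fixed}. The results stated above are deduced in
Section~\ref{sec:rigid}. Two appendices collect what we need about toric
manifolds and hypergeometric terms.


\section{The equivariant quantum connection}\label{sec:connection}

In Sections~\ref{sec:connection}--\ref{sec:fixed} we fix a Fano manifold $X$
modelled on $Y$ and a nontrivial algebraic action of $A:=\C^*$ on $X$.
Cohomology has complex coefficients unless stated otherwise, and $\lambda$ is
the standard generator of $H^2_A(\mathrm{pt};\Z)$. For every projective
$A$-manifold the equivariant cohomology is free over $\C[\lambda]$, reduces to
the ordinary cohomology modulo $\lambda$, and injects into the equivariant
cohomology of the fixed locus. This injection becomes bijective once $\lambda$
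is inverted (see~\cite{KIRWAN}). In particular, $H_A^*(X)$ is generated by
classes of degree two.

A {\bf fixed component} is a connected component $F$ of $X^A$. The restriction
of a class $l\in H^2_A(X;\Z)$ to a point of $F$ is $l(F)\lambda$ for an integer
$l(F)$. Let $F_0$ be the fixed component whose normal weights are all positive.
We identify each $p\in\Lambda^*$ with its unique equivariant lift satisfying
$p(F_0)=0$. Then
$$
     H^2_A(X;\Z)=\Lambda^*\oplus\Z\lambda=\hL^*,\qquad \hL:=\Lambda\oplus\Z.
$$
Each fixed component defines a vector $\beta_F\in\hL$ by
$\inner{l}{\beta_F}:=l(F)$. Note that $\inner{\lambda}{\beta_F}=1$. We write
$\C[p]$ for the polynomial functions on $\Lambda\otimes\C$ and
$\C[y]=\C[p,\lambda]$ for those on $\hL\otimes\C$.

Let $z$ be a further variable and consider
$$
     \Mm:=H^*_A(X)[z]\otimes\C[\Lambda].
$$
It is graded by half the cohomological degree, with $\deg z=1$ and
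$\deg q^d=\inner{\tau}{d}$. Since $\tau=c_1(X)$ is ample, the equivariant
quantum product of two classes is their cup product plus finitely many terms
$q^d\alpha$ with $\inner{\tau}{d}>0$. The operators
$$
     \nabla_p:=z\partial_p+p\,*\;,\qquad
     \partial_pq^d:=\inner{p}{d}q^d,\qquad p\in\Lambda^*,
$$
commute with each other. We make $\Mm$ a module over $\C[y,z]$ by letting $p$
act as $\nabla_p$, and we denote this action by a dot. By hypothesis,
$\Mm/\lambda\Mm$ is the corresponding nonequivariant module for $Y$.

For $a\in\Z$ abbreviate
$$
     [x;a]:=z^a\frac{\Gamma(x/z)}{\Gamma(x/z-a)}
     =\begin{cases}
     \prod_{i=1}^a(x-iz)&\text{if }a\ge0,\\[2pt]
     \prod_{i=0}^{|a|-1}(x+iz)^{-1}&\text{if }a<0,
     \end{cases}
$$
and let $[x;a]_1$ be the value at $z=1$.

\begin{proposition}[\cite{IRITANI}]\label{prop:shift}
The group $\hL$ acts on $\Mm$ by homogeneous $\C[z]$-linear operators $S^\beta$
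such that $S^d=q^d$ for $d\in\Lambda$ and
\begin{equation}\label{eq:commute}
     S^\beta\bigl(g(y,z)\cdot s\bigr)=g(y-z\beta,z)\cdot S^\beta s
\end{equation}
for $g\in\C[y,z]$ and $s\in\Mm$. For each fixed component $F$ and each
$d\in\Lambda$ there is a homogeneous linear map
$\Mm\to\C(\lambda,z):s\mapsto s_{F,d}$ such that
\begin{align}
     (g\cdot s)_{F,d}&=g(\lambda\beta_F+zd,z)\,s_{F,d},\label{eq:sol1}\\
     (S^{\beta_F}s)_{F,d}(\lambda,z)
     &=\prod_a[a\lambda+z;a]\;s_{F,d}(\lambda-z,z).\label{eq:sol2}
\end{align}
Here $a$ runs over the normal weights of $F$, with multiplicity. If $d_\nu\ge0$
for all $\nu$ then $1_{F,d}\ne0$.
\end{proposition}

\begin{proof}
We translate from~\cite{IRITANI}. Proposition~2.2 of that paper and the divisor
equation give the fundamental solution $L=\mathrm{id}+O(q)$. It is homogeneous
and linear over $\C[\lambda,z][\Lambda]$. It maps $\Mm$ injectively to formal
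series in $q$ with coefficients in
$H_A^*(X)\otimes_{\C[\lambda]}\C(\lambda,z)$, and
$$
     L\circ\nabla_p=(z\partial_p+p\,\cup)\circ L.
$$
Let $s_{F,d}$ be the coefficient of $q^d$ in $L(s)$, restricted to a point of
$F$. This gives~(\ref{eq:sol1}).

By Definitions~3.9 and~3.13 and Theorem~3.14 of~\cite{IRITANI}, the shift
operator $\bS$ of the action is linear over $\C[z][\Lambda]$, has coefficients
in $H_A^*(X)[z]$, and satisfies
\begin{equation}\label{eq:iritani}
     L(\bS s)|_F=q^{\sigma_F}\prod_j[\rho_j+a_j\lambda+z;a_j]\;
     \bigl(L(s)|_F\bigr)\big|_{\lambda\mapsto\lambda-z}.
\end{equation}
The $\rho_j+a_j\lambda$ are the equivariant Chern roots of the normal bundle of
$F$. The vector $\sigma_F\in\Lambda$ is the difference of the section classes of
$F$ and $F_0$, so $\inner{p}{\sigma_F}=-p(F)$. It follows
from~(\ref{eq:iritani}) that $\bS$ is homogeneous, commutes with each
$\nabla_p$, and satisfies $\bS\lambda=(\lambda-z)\bS$. Only effective classes
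occur in $\bS$, so by homogeneity it preserves $\Mm$. It is invertible on $\Mm$
by~\cite[Corollary~3.16]{IRITANI}. Put $S^{(d,m)}:=q^d\,\bS^m$.
Then~(\ref{eq:commute}) holds, and so does~(\ref{eq:sol2}) because
$S^{\beta_F}=q^{-\sigma_F}\bS$.

The expansion of $1_{F,d}$ in powers of $1/z$ has coefficients in
$\C[\lambda]$, and setting $\lambda=0$ gives the corresponding nonequivariant
quantity. If all $d_\nu\ge0$ this equals $1/\prod_\nu d_\nu!\,z^{d_\nu}$, by~(T4)
in Appendix~\ref{app:toric}.
\end{proof}

\begin{lemma}\label{le:cyclic}
{\bf (i)} The elements $q^d$, $d\in\Lambda$, generate $\Mm$ over $\C[y,z]$.

\smallskip\noindent{\bf (ii)}
$\Mm$ is torsion free over $\C[y,z]$ and $\Mm/z\Mm$ is torsion free over
$\C[y]$.
\end{lemma}

\begin{proof}
The submodule generated by the $q^d$ is stable under multiplication by
$\C[\Lambda]$, by~(\ref{eq:commute}). A cup product $p_1\cdots p_r$ differs from
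$\nabla_{p_1}\cdots\nabla_{p_r}1$ by terms $q^d\alpha$ with
$\alpha\in H_A^*(X)[z]$ of degree less than $r$. So~(i) follows by induction on
the degree.

Suppose that $g\cdot s=0$ in $\Mm/z\Mm$ with $g\ne0$ and $s\ne0$. This module is
free over $\C[\lambda]$, so we may assume that $\lambda$ divides neither $g$ nor
$s$. Reduction modulo $\lambda$ now contradicts the fact~(T3) that $\QH^*(Y)$ is
an integral domain containing $\C[p]$. For $\Mm$ itself, first cancel the powers
of $z$ and then reduce modulo $z$.
\end{proof}


\section{The Gamma factors}\label{sec:gamma}

Put $\Nn:=\Mm/(z-1)\Mm$. A homogeneous element of $\Mm$ that vanishes in $\Nn$
is zero. Hence identities in $\Nn$ can be homogenized to identities in $\Mm$,
and $\Nn$ is torsion free over $\C[y]$. The operators $S^\beta$ extend to
$$
     V:=\Nn\otimes_{\C[y]}\C(y)
$$
by the rule $S^\beta(g(y)\cdot s)=g(y-\beta)\cdot S^\beta s$.

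\begin{theorem}[Gamma Factors]\label{thm:gamma}
There are integers $c_1,\dots,c_N$, a function $f\in\C(y)^\times$, and functions
$G_m\in\C(\lambda)^\times$ for $m\in\Z$, with $G_0=1$, such that the following
holds. Let $\hw_\nu:=w_\nu+c_\nu\lambda$. Then $S^\beta1=R_\beta\cdot1$ in $V$
for every $\beta\in\hL$, where
\begin{equation}\label{eq:gamma}
     R_\beta(y)=G_{\inner{\lambda}{\beta}}(\lambda)\,\frac{f(y-\beta)}{f(y)}\,
     \prod_{\nu=1}^N\bigl[\hw_\nu+1;\inner{\hw_\nu}{\beta}\bigr]_1.
\end{equation}
\end{theorem}

\begin{proof}
We argue in four steps.

\step{1}{$V$ has dimension one, so that $S^\beta1=R_\beta\cdot1$ for unique
functions $R_\beta\in\C(y)^\times$. For all but finitely many $m\in\Z$ there is
an $h\in\C(p)^\times$ such that
\begin{equation}\label{eq:fibre}
     R_d(p,m)\,\frac{h(p-d)}{h(p)}=\prod_\nu[w_\nu+1;d_\nu]_1,
     \qquad d\in\Lambda.
\end{equation}}
We first bound the dimension. Fix a norm on $\Lambda$ and let $\Nn_r$ be the
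$\C(\lambda)$-span of the elements $q^d\alpha$ with $\alpha\in H_A^*(X)$ and
$|d|\le r$. Its dimension is $O(r^k)$, and there is a constant $c$ such that
$\nabla_p\Nn_r\subset\Nn_{r+c}$ for all $p$ and $r$. If
$s_1,\dots,s_t\in\Nn_{r_0}$ are linearly independent over $\C(\lambda)[p]$ then
$$
     t\binom{r+k}{k}\le\dim\Nn_{r_0+cr}
$$
for every $r$. Letting $r$ tend to infinity we obtain a bound on $t$ that does
not depend on the $s_i$. Thus $V$ is finite dimensional.

Choose a basis $s_1,\dots,s_t\in\Nn$ of $V$ with $s_1=1$. Let $g\in\C[y]$ be a
common denominator of the coordinates of the vectors $q^{\pm d}s_i$, where $d$
runs through a basis of $\Lambda$. Let $\Oo$ be the ring obtained from $\C[y]$
by inverting all $\Lambda$-translates of $g$. The module
$W:=\bigoplus_i\Oo s_i$ contains $1$ and is stable under all $q^d$. By
Lemma~\ref{le:cyclic} it contains $\Nn$, so $W=\Oo\cdot\Nn$.

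Let $m$ be an integer such that $g(p,m)$ is not the zero polynomial. Then
$\Oo/(\lambda-m)$ is a subring of $\C(p)$. We obtain maps
\begin{align*}
     \C(p)\otimes_{\C[p]}\Nn/\lambda\Nn
     &\xrightarrow{\ \bS^m\ }\C(p)\otimes_{\C[p]}\Nn/(\lambda-m)\Nn\\
     &\longrightarrow\C(p)\otimes_{\C[p]}W/(\lambda-m)W\cong\C(p)^t.
\end{align*}
Both are $\C(p)$-linear and commute with the $q^d$. The first is bijective and
the second is onto. By Lemma~\ref{le:cyclic} and~(T4), the source is spanned by
$1$, and $q^d$ multiplies this vector by the right hand side
of~(\ref{eq:fibre}). Hence $t=1$. Writing the image of $1$ as $h\cdot s_1$
gives~(\ref{eq:fibre}).

\step{2}{We write $R_\beta$ in terms of Gamma functions.}
Choose a set $P\subset\Lambda^*$ that consists of one vector from each pair
$\pm e$ of primitive vectors. By~(T1) we may assume that $P$ contains every
$w_\nu$. For $e\in P$ let
$$
     \mu(e):=\#\{\nu\,|\,w_\nu=e\}\ge0.
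$$
By~(\ref{eq:commute}) we have
$R_{\beta+\beta'}(y)=R_\beta(y)R_{\beta'}(y-\beta)$. So the Ore--Sato
theorem (Theorem~\ref{thm:OS}) gives
\begin{equation}\label{eq:OS}
     R_\beta(y)=\chi(\beta)\,\frac{f(y-\beta)}{f(y)}\,
     \prod_j\bigl[l_j+b_j;\inner{l_j}{\beta}\bigr]_1^{m_j}.
\end{equation}
Here $\chi$ is a character of $\hL$, the $m_j$ are nonzero integers, the
$l_j\in\hL^*$ are primitive, and the pairs $(l_j,\,b_j\bmod\Z)$ are distinct.
Moreover, either $l_j=\lambda$ or
$$
     l_j=a_je_j+\gamma_j\lambda,\qquad
     e_j\in P,\quad a_j\ge1,\quad\gamma_j\in\Z.
$$
For $e\in P$ let $J(e)$ be the set of indices of the second kind with $e_j=e$.
The factors with $l_j=\lambda$ are equal to one when $\beta\in\Lambda$.

Fix $e\in P$ and a vector $d\in\Lambda$ with $\inner{e}{d}=1$. To
$r\in\C(p)^\times$ assign the element
$\sum_{t\in\C}\ord_{\{e+t=0\}}(r)\,\{t\}$ of the free abelian group on $\C/\Z$,
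where $\{t\}$ is the generator given by the class of $t$. This assignment is a
homomorphism and it vanishes on all quotients $h(p-d)/h(p)$. Applying it
to~(\ref{eq:fibre}) we find that, for all but finitely many $m\in\Z$,
\begin{equation}\label{eq:divisor}
     \sum_{j\in J(e)}m_j\sum_{i=1}^{a_j}
     \left\{\frac{\gamma_jm+b_j-i}{a_j}\right\}=\mu(e)\,\{0\}.
\end{equation}
In particular,
\begin{equation}\label{eq:degree}
     \sum_{j\in J(e)}m_ja_j=\mu(e).
\end{equation}

\step{3}{$m_j>0$ for all $e\in P$ and $j\in J(e)$.}
Suppose that $1\in J(e)$ and $m_1<0$. We restore the variable $z$. For
$d\in\Lambda$ we have $q^d=\tR_d\cdot1$ in $\Mm\otimes\C(y,z)$, where
\begin{equation}\label{eq:homog}
     \tR_d:=z^{\inner{\tau}{d}}R_d(y/z)
     =\chi(d)\,\frac{f(y/z-d)}{f(y/z)}\,
     \prod_j\bigl[l_j+b_jz;\inner{l_j}{d}\bigr]^{m_j}.
\end{equation}
No power of $z$ is left over, since~(\ref{eq:degree}) implies
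$\sum_jm_j\inner{l_j}{d}=\inner{\tau}{d}$.

Put $x:=l_1+b_1z$ and extend $e$ to a basis $(e,p')$ of $\Lambda^*$. Then
$\C[y,z]=\C[x,\lambda,z,p']$. Consider the prime ideal
$$
     \pp:=(x,\lambda,z)=(e,\lambda,z).
$$
Define a valuation $v$ on $\C(y,z)$ with values in the lexicographically ordered
group $\Z^2$ as follows. Write a nonzero polynomial in the form
$g=x^ag_0+O(x^{a+1})$ with $0\ne g_0\in\C[\lambda,z,p']$, let $b$ be the order
of vanishing of $g_0$ along $\lambda=z=0$, and set $v(g):=(a,b)$. Thus $v>0$ on
$\pp$ and $v=0$ on all other polynomials. A nonzero linear form in
$x,\lambda,z$ has the value $(1,0)$ if it is a multiple of $x$, and the value
$(0,1)$ otherwise.

We claim that $v(\tR_d)$ depends only on $s:=\inner{e}{d}$. Indeed, if $s=0$
then the substitution $y\mapsto y-zd$ fixes $x,\lambda,z$ and changes $p'$ by
multiples of $z$, so it preserves $v$. This deals with the factor
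of~(\ref{eq:homog}) that involves $f$. The factors with $j\in J(e)$ depend only
on $s$. The remaining ones are built from linear forms outside $\pp$ and have
value zero. This proves the claim, and we write $u(s):=v(\tR_d)$.

Next we compute $u(s)$ for large $|s|$. Let $g$ be a nonzero polynomial and let
$g_r(x,\lambda,z,p')$ be its part of lowest total degree $r$ in $x,\lambda,z$.
The corresponding part of $g(y-zd,z)$ is $g_r(x-a_1sz,\lambda,z,p')$. Its
restriction to $x=0$ is nonzero for all but finitely many $s$, and then
$v(g(y-zd,z))=(0,r)$. Hence the factor involving $f$ has one and the same value
$u_0$ whenever $|s|$ is large. Among the linear forms in the brackets
of~(\ref{eq:homog}) a multiple of $x$ occurs only for $j=1$ and $s<0$, and it
then has the exponent $-m_1>0$. Using~(\ref{eq:degree}) we obtain
$$
     u(s)=u_0+(0,\mu(e)s)\quad\text{for }s\gg0,\qquad
     u(s)\in u_0+\{-m_1\}\times\Z\quad\text{for }s\ll0.
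$$
So $u$ is nondecreasing for $s\gg0$, and each value for $s\ll0$ exceeds each
value for $s\gg0$. It follows that $u$ has a minimum and that there is a least
integer $s_0$ at which the minimum is attained.

Choose $d\in\Lambda$ with $\inner{e}{d}=1$, and let $A_d$, $B_d$ be the
polynomials in~(T4). Then $B_d\cdot q^d-A_d\cdot1\in\lambda\Mm$. By
Lemma~\ref{le:cyclic} there are finitely many polynomials $\theta_{d''}$ such
that
$$
     B_d\cdot q^d=A_d\cdot1+\lambda\sum_{d''}\theta_{d''}\cdot q^{d''}.
$$
Multiply by $q^{d'}$, where $\inner{e}{d'}=s_0-1$. If a prime on a polynomial
denotes the substitution $y\mapsto y-zd'$, the result is
$$
     B_d'\,\tR_{d+d'}=A_d'\,\tR_{d'}
     +\lambda\sum_{d''}\theta_{d''}'\,\tR_{d'+d''}.
$$
The polynomial $B_d'$ is a product of forms $w_\nu+iz$ with $d_\nu<0$. Such a
$w_\nu$ belongs to $P$ and differs from $e$, so it is not a multiple of $e$.
Hence $B_d'\notin\pp$, and the left hand side has the value $u(s_0)$. Every term
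on the right has a larger value, because $u(s_0-1)>u(s_0)$ and $v(\lambda)>0$.
This is a contradiction.

\step{4}{Conclusion.}
By Step~3 nothing cancels in~(\ref{eq:divisor}), so every generator on the left
equals $\{0\}$. This forces $a_j=1$ and $b_j\in\Z$ for $j\in J(e)$. After
changing $f$ we may assume that these $b_j$ are equal to one.
By~(\ref{eq:degree}), the forms $l_j=e+\gamma_j\lambda$ with $j\in J(e)$, each
repeated $m_j$ times, can be indexed as $\hw_\nu$ by the set
$\{\nu\,|\,w_\nu=e\}$.

Now insert~(\ref{eq:OS}) into~(\ref{eq:fibre}). Since
$\Gamma(w_\nu+c_\nu m+1)/\Gamma(w_\nu+1)$ is a rational function, there is an
$h_1\in\C(p)^\times$ with $\chi(d)=h_1(p-d)/h_1(p)$ for all $d\in\Lambda$. This
quotient tends to one as $p$ tends to infinity in a general direction. So $\chi$
is trivial on $\Lambda$. Therefore $\chi(\beta)$ and the factors with
$l_j=\lambda$ combine to a function $G_{\inner{\lambda}{\beta}}(\lambda)$ with
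$G_0=1$.
\end{proof}

\begin{corollary}\label{cor:batyrev}
In the equivariant quantum cohomology $\Mm/z\Mm$ of $X$,
$$
     \prod_{d_\nu>0}\hw_\nu^{*d_\nu}=q^d\prod_{d_\nu<0}\hw_\nu^{*|d_\nu|},
     \qquad d\in\Lambda.
$$
\end{corollary}

\begin{proof}
Let $f_1,f_2\in\C[y,z]$ be the homogenizations of the numerator and the
denominator of $f$. Neither is divisible by $z$. Let $\widehat A_d$ and
$\widehat B_d$ be the polynomials of~(T4) with $\hw_\nu$ in place of $w_\nu$.
Theorem~\ref{thm:gamma} gives the identity
$$
     f_1(y,z)f_2(y-zd,z)\widehat B_d\cdot q^d
     =f_1(y-zd,z)f_2(y,z)\widehat A_d\cdot1
$$
in $\Mm$. Set $z=0$ and cancel $f_1(y,0)f_2(y,0)$ by Lemma~\ref{le:cyclic}.
\end{proof}


\section{The fixed point data}\label{sec:fixed}

Let $A$ act on $Y$ by $t\cdot[x]:=[t^{c_1}x_1,\dots,t^{c_N}x_N]$, where the
$c_\nu$ are the integers of Theorem~\ref{thm:gamma}. The equivariant cohomology
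of this action is described in~(T5).

\begin{theorem}\label{thm:fixed}
There is an isomorphism of graded $\C[y]$-algebras $H_A^*(Y)\cong H_A^*(X)$. It
preserves the equivariant integral and the equivariant Chern classes of the
tangent bundle.
\end{theorem}

\begin{proof}
For $m\ge1$ let $\Z_m\subset A$ be the subgroup of order $m$. For a fixed
component $F$ of $X$ or $Y$, let $n_m^+(F)$ and $n_m^-(F)$ be the numbers of
positive and of negative normal weights of $F$ that are divisible by $m$.

\step{1}{The isomorphism exists and preserves the integral.}
Let $I$ be a minimal index set for which the toric divisors $D_\nu$, $\nu\in I$,
have no common point, and let $d$ be as in~(T2). In the relation of
Corollary~\ref{cor:batyrev}, each monomial $q^{d'}$ on the right satisfies
$\inner{\tau}{d'}\ge\inner{\tau}{d}>0$. Comparing the coefficients of $q^0$ we
see that the cup product $\prod_{\nu\in I}\hw_\nu$ vanishes in $H_A^*(X)$.
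By~(T5), the surjection $\C[y]\to H_A^*(X)$ factors through $H_A^*(Y)$. Both
rings are free of the same rank over $\C[\lambda]$, so the induced map is
bijective. The two integrals are $\C[\lambda]$-linear, vanish below the top
degree, and agree modulo $\lambda$. Hence they are equal.

\step{2}{There is a bijection $F\mapsto F'$ from the fixed components of $X$ to
those of $Y$ with $\beta_F=\beta_{F'}$. There are graded ring isomorphisms
$H^*(F)\cong H^*(F')$ that are compatible with the restriction of equivariant
classes.}
After inverting $\lambda$, Step~1 identifies
$\prod_FH^*(F)[\lambda^{\pm1}]$ with the analogous product for $Y$. The factors
correspond to the primitive idempotents, and this gives the bijection. For
$l\in\hL^*$ the number $l(F)$ is characterized by the nilpotency of
$l|_F-l(F)\lambda$. Hence $\beta_F=\beta_{F'}$. The classes $l|_F-l(F)\lambda$
generate the subring $H^*(F)$, and likewise for $F'$. So the two subrings
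correspond to each other.

\step{3}{For every $F$ and every $m\ge1$,
$$
     n_m^+(F)-n_m^-(F)=n_m^+(F')-n_m^-(F').
$$}
By~(T1) the vectors $d\in\Lambda$ with all $d_\nu\ge0$ are Zariski dense in
$\Lambda\otimes\C$. Choose one of them such that neither the numerator nor the
denominator of $f$ vanishes identically on the line
$\lambda\mapsto\lambda\beta_F+d$. Then
$$
     \phi(\lambda):=f(\lambda\beta_F+d),\qquad
     \psi(\lambda):=1_{F,d}(\lambda,1)
$$
are nonzero rational functions. Clear the denominators in the identity
$S^{\beta_F}1=R_{\beta_F}\cdot1$ and apply~(\ref{eq:sol1}) and~(\ref{eq:sol2})
at $z=1$. By~(\ref{eq:gamma}) this gives
$$
     \frac{\psi(\lambda-1)}{\psi(\lambda)}\prod_a[a\lambda+1;a]_1
     =G_1(\lambda)\,\frac{\phi(\lambda-1)}{\phi(\lambda)}
     \prod_\nu\bigl[\hw_\nu(F)\lambda+d_\nu+1;\hw_\nu(F)\bigr]_1,
$$
where $a$ runs over the normal weights of $F$. The nonzero integers among the
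$\hw_\nu(F)$ are the normal weights of $F'$.

Add up the orders of both sides at the points of $1/m+\Z$. The quotients formed
from $\phi$ and $\psi$ contribute zero. For integers $a\ne0$ and $b$ the factor
$[a\lambda+b;a]_1$ contributes the sign of $a$ if $m$ divides $a$, and zero
otherwise. Hence
$$
     n_m^+(F)-n_m^-(F)=n_m^+(F')-n_m^-(F')+g_m,
$$
where the contribution $g_m$ of $G_1$ does not depend on $F$.

The moment map and its negative are perfect Morse--Bott functions on
$X^{\Z_m}$. So the Poincar\'e polynomials $P_F$ satisfy
$$
     \sum_Ft^{2n_m^+(F)}P_F(t)=\sum_Ft^{2n_m^-(F)}P_F(t).
$$
Differentiation at $t=1$ gives
$\sum_F\bigl(n_m^+(F)-n_m^-(F)\bigr)P_F(1)=0$. The same holds on $Y$, and
$P_F=P_{F'}$ by Step~2. Therefore $g_m=0$.

\step{4}{Let $C'$ be a component of $Y^{\Z_m}$. There is a component $C$ of
$X^{\Z_m}$ such that $F\subset C$ if and only if $F'\subset C'$. The isomorphism
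of Step~1 descends to an isomorphism $H_A^*(C')\cong H_A^*(C)$.}
Let $E'\subset C'$ be the fixed component with $n_m^-(E')=0$, let $E$ be its
partner in $X$, and let $C$ be the component of $X^{\Z_m}$ that contains $E$. By
Steps~2 and~3,
\begin{equation}\label{eq:dim}
     \dim C=\dim E+n_m^+(E)+n_m^-(E)\ge\dim E'+n_m^+(E')=\dim C'.
\end{equation}
The character by which $\Z_m$ acts on the fibres of an equivariant line bundle
is constant along $C$. So every fixed component $F\subset C$ satisfies
$\beta_F\equiv\beta_E$ modulo $m\hL$, and Lemma~\ref{le:isotropy} shows that
$F'\subset C'$. Consequently a class that vanishes on $C'$ vanishes on the fixed
locus of $C$, and hence on $C$. Since $H_A^*(Y)\to H_A^*(C')$ is onto, we obtain
a homomorphism of graded algebras and its reduction modulo~$\lambda$,
$$
     \rho:H_A^*(C')\to H_A^*(C),\qquad\bar\rho:H^*(C')\to H^*(C).
$$
The class $\tau^{\dim C}$ is nonzero on $C$ and therefore on $C'$. So equality
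holds in~(\ref{eq:dim}) and $\bar\rho$ is nonzero in the top degree. By
Poincar\'e duality $\bar\rho$ is injective, and hence so is $\rho$.

Suppose that $F'\subset C'$ but $F\not\subset C$. Then a large power of
$\lambda$ times the idempotent of $F'$ would be a nonzero element of
$\ker\rho$. Thus the fixed components of $C$ and $C'$ correspond to each other.
By Step~2 the spaces $H^*(C)$ and $H^*(C')$ have the same dimension. It follows
that $\bar\rho$ and $\rho$ are bijective.

\step{5}{The equivariant Chern classes agree.}
The class $\tau$ is ample on both $X$ and $Y$. The numbers
$H(F):=-\inner{\tau}{\beta_F}$ are the critical values of a suitably normalized
moment map for an invariant K\"ahler form in this class. The negative normal
bundle of this function is the sum of the weight spaces of negative weight. Note
that $H(F)=H(F')$.

Fix $F$ and $m$, and let $C\supset F$ and $C'\supset F'$ be as in Step~4.
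Consider the ideal
$$
     \bigl\{\alpha|_F\;\big|\;\alpha\in H_A^*(C),\ \alpha|_E=0
     \text{ for all fixed }E\subset C\text{ with }H(E)<H(F)\bigr\}
$$
in $H^*(F)[\lambda]$. By equivariant perfection~\cite{KIRWAN} it is generated by
the equivariant Euler class of the negative normal bundle of $F$ in $C$. By
Step~4 it coincides with the analogous ideal for $F'\subset C'$. So the two
Euler classes are proportional. Reversing the sign of $H$ gives the same for the
positive normal bundles.

For $a\ne0$ let $\rho_{a,j}$ be the Chern roots of the weight $a$ part of the
normal bundle of $F$ in $X$, and put
$$
     e_a(F):=\prod_j\bigl(\lambda+\rho_{a,j}/a\bigr).
$$
This is a monic polynomial in $\lambda$, so it is not a zero divisor. We have
shown that, for each $m\ge1$ and each sign,
$$
     \prod_{i\ge1}e_{\pm im}(F)=\prod_{i\ge1}e_{\pm im}(F').
$$
Descending induction on $m$ gives $e_a(F)=e_a(F')$ for all $a\ne0$. Thus the
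weight $a$ parts of the normal bundles of $F$ and $F'$ have the same rank and the
same Chern classes. Since $c(TX)=c(TY)$, we also have $c(TF)=c(TF')$. Hence the
equivariant Chern classes of $TX$ and $TY$ agree on every fixed component, and
so they are equal.
\end{proof}


\section{Proof of the rigidity theorem}\label{sec:rigid}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
Choose a homomorphism $A=\C^*\to S$ such that $A$ and $S$ have the same
invariants in $H^0(X,TX)$ and $H^1(X,TX)$. If $A$ acts nontrivially on $X$, let
it act on $Y$ as in Section~\ref{sec:fixed}. Otherwise let it act trivially on
$Y$. The equivariant Riemann--Roch theorem~\cite{AS} expresses the character of
$\sum_i(-1)^iH^i(X,TX)$ through equivariant Chern numbers. By
Theorem~\ref{thm:fixed}, or by hypothesis in the case of the trivial action, it
follows that
$$
     \sum_i(-1)^i\dim H^i(X,TX)^A=\sum_i(-1)^i\dim H^i(Y,TY)^A.
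$$
Now $TX=\Omega^{n-1}_X\otimes K_X^{-1}$ and $K_X^{-1}$ is ample. The
Akizuki--Nakano vanishing theorem gives $H^i(X,TX)=0$ for $i\ge2$. On $Y$ we
have $H^i(Y,TY)=0$ for all $i\ge1$, by~\cite{BB}
or~\cite[Theorem~9.3.1]{CLS}. Therefore
$$
     \dim H^0(X,TX)^S-\dim H^1(X,TX)^S=\dim H^0(Y,TY)^A.
$$
The group $A$ acts through the $n$-dimensional torus of $Y$. The vector fields
of this torus are $A$-invariant, so the right hand side is at least $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
We show that~(iv) implies~(i). By Theorem~\ref{thm:fields} the torus $S$ has
dimension at least $n$. It acts effectively, so $X$ is a toric Fano manifold.
Let $w_1',\dots,w_N'\in\Lambda^*$ be the classes of its toric divisors.
Batyrev's formula holds for both systems of weights in the same ring. By~(T3)
this gives the identity
$$
     \prod_\nu w_\nu^{\inner{w_\nu}{d}}=q^d
     =\prod_\nu (w_\nu')^{\inner{w_\nu'}{d}},\qquad d\in\Lambda,
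$$
of rational functions on $\Lambda\otimes\C$. Comparing the orders along a
hyperplane $\{e=0\}$ we find that the $w_\nu$ proportional to $e$ have the same
sum as the $w_\nu'$ proportional to $e$. By~(T1) the two systems agree up to
order. So $X$ and $Y$ are quotients of the same representation of $T$ at the
same parameter~$\tau$.

That~(i) implies~(ii) is the theorem of Wang and Zhu~\cite{WZ}.

We show that~(ii) implies~(iv). Let $\xi$ be the holomorphic vector field of the
soliton. By the structure theorem of Tian and Zhu~\cite[Appendix]{TZ1}, the
holomorphic vector fields that commute with $\xi$ form the Lie algebra of a
connected reductive subgroup $G\subset\Aut(X)$. Let $S$ be a maximal torus of
$G$. Its Lie algebra contains the central element $\xi$. So an $S$-invariant
vector field commutes with $\xi$, belongs to the Lie algebra of $G$, and
therefore belongs to that of $S$. For an extremal metric the same argument
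applies with the extremal vector field as $\xi$, by Calabi's structure
theorem~\cite{CALABI}. If $\Aut(X)$ is reductive it applies with $\xi=0$. This
also proves the last assertion of the theorem.

A soliton evolves by diffeomorphisms under the normalized flow, so~(ii)
implies~(iii). Finally assume~(iii), and write $X=(M,J)$. By Perelman's
estimates and Hamilton's compactness theorem there are times $t_i\to\infty$ and
diffeomorphisms $\varphi_i$ such that $\varphi_i^*(J,\omega(t_i))$ converges
smoothly to a K\"ahler--Ricci soliton $(J_\infty,\omega_\infty)$ on $M$
(see~\cite{SESUM,ST}). For large $i$ the linear path from
$\varphi_i^*\omega(t_i)$ to $\omega_\infty$ consists of symplectic forms. Hence
$(M,J_\infty)$ is a Fano manifold modelled on $Y$. It satisfies~(ii), so it is
biholomorphic to $Y$. Since $H^1(Y,TY)=0$, Kuranishi's theorem shows that every
complex structure close to $J_\infty$ is isomorphic to $J_\infty$. Thus $X$ is
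biholomorphic to $Y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
By Delzant's theorem $(M,\omega)$ is symplectomorphic to a toric Fano manifold
$Y$ with a K\"ahler form in the class $2\pi c_1(Y)$. By Moser's theorem we may
take this form to be the soliton of~\cite{WZ}. This proves existence.

Let $J$ and $J'$ be two complex structures as in the statement. Both define Fano
manifolds modelled on $Y$. By Theorem~\ref{thm:rigid} there is a biholomorphism
$\varphi:(M,J)\to(M,J')$. Then $\omega$ and $\varphi^*\omega$ are two solitons
on $(M,J)$. By~\cite{TZ2} there is an automorphism $\sigma$ of $(M,J)$ with
$\sigma^*\varphi^*\omega=\omega$. So $\varphi\circ\sigma$ is a symplectomorphism
that carries $J$ to~$J'$.
\end{proof}


\appendix

\section{Monotone toric manifolds}\label{app:toric}

Write $Y=U/T$, where $U\subset\C^N$ is the open set of stable points, and let
$D_\nu:=\{x_\nu=0\}$ be the toric divisors. The following facts are standard.
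For~(T1) and~(T5) see~\cite{CLS}, for~(T2) see~\cite{BATYREV}
or~\cite[Appendix~C]{CS}, and for~(T3) and~(T4) see~\cite{GIVENTAL}.

\begin{description}
\item[(T1)]
Each $w_\nu$ is primitive. There is a vector $d\in\Lambda$ with $d_\nu>0$ for
all $\nu$. In particular, no two weights are opposite.

\item[(T2)]
Let $I$ be minimal among the index sets with
$\bigcap_{\nu\in I}D_\nu=\emptyset$. Then there is a $d\in\Lambda$ with
$\inner{\tau}{d}>0$ such that $d_\nu=1$ for $\nu\in I$ and $d_\nu\le0$ for
$\nu\notin I$.

\item[(T3)]
By~(T1) and~(\ref{eq:batyrev}) the $w_\nu$ are units in $\QH^*(Y)$. Hence
Batyrev's formula identifies $\QH^*(Y)$ with the localization
$\C[p][(w_1\cdots w_N)^{-1}]$, where $q^d=\prod_\nu w_\nu^{d_\nu}$.

\item[(T4)]
Since $Y$ is Fano, the mirror map is trivial and the nonequivariant fundamental
solution satisfies
$$
     L(1)=\sum_{d\in\Lambda}q^d\prod_{\nu=1}^N
     \frac{\prod_{i\le0}(w_\nu+iz)}{\prod_{i\le d_\nu}(w_\nu+iz)}.
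$$
As $L$ is injective, a comparison of coefficients gives the relations
$B_d\cdot q^d=A_d\cdot1$ in $H^*(Y)[z]\otimes\C[\Lambda]$, where
$$
     A_d:=\prod_{d_\nu>0}[w_\nu+z;d_\nu],\qquad
     B_d:=\prod_{d_\nu<0}[w_\nu+z;d_\nu]^{-1}.
$$
The fundamental solution is determined by the quantum product. So these
formulas also hold for each manifold modelled on $Y$.

\item[(T5)]
Let $T\times A$ act on $\C^N$ with the weights
$\hw_\nu=w_\nu+c_\nu\lambda\in\hL^*$. For the induced action on $Y$, the ring
$H_A^*(Y)$ is the quotient of $\C[y]$ by the products
$\prod_{\nu\in I}\hw_\nu$ with $I$ as in~(T2). The equivariant class of $D_\nu$
is $\hw_\nu$, and $TY+\Oo_Y^{\oplus k}=\sum_\nu\Oo_Y(D_\nu)$ in equivariant
$K$-theory.
\end{description}

\begin{lemma}\label{le:isotropy}
Let $A$ act on $Y$ as in~(T5) and let $F$ be a fixed component. The component of
$Y^{\Z_m}$ that contains $F$ is
$$
     C=\bigl\{[x]\in Y\;\big|\;x_\nu=0\text{ whenever }m\nmid\hw_\nu(F)\bigr\}.
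$$
Hence it depends only on $\beta_F$ modulo $m\hL$, and the restriction
$H_A^*(Y)\to H_A^*(C)$ is onto.
\end{lemma}

\begin{proof}
The coordinate $x_\nu$ is an invariant section of a line bundle whose weight
along $F$ is $\hw_\nu(F)$. So $x_\nu$ vanishes on $F$ unless $\hw_\nu(F)=0$, and
$F\subset C$. The set $C$ is the quotient of an open subset of a coordinate
subspace. It is therefore a connected toric submanifold, and its equivariant
cohomology is generated by $\hL^*$. The cocharacter $\beta_F:\C^*\to T\times A$
lifts the identity of $A$ and acts on $x_\nu$ with weight $\hw_\nu(F)$. Hence
$\Z_m$ fixes $C$ pointwise and fixes no nonzero normal vector.
\end{proof}


\section{The Ore--Sato theorem}\label{app:OS}

\begin{theorem}[Ore--Sato]\label{thm:OS}
Let $\hL$ be a lattice and $\C(y)$ the field of rational functions on
$\hL\otimes\C$. Suppose that the functions $R_\beta\in\C(y)^\times$,
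$\beta\in\hL$, satisfy
$$
     R_{\beta+\beta'}(y)=R_\beta(y)R_{\beta'}(y-\beta).
$$
Then there are a character $\chi:\hL\to\C^*$, a function $f\in\C(y)^\times$, and
finitely many $l_j\in\hL^*\setminus\{0\}$, $b_j\in\C$, $m_j\in\Z$ such that
$$
     R_\beta(y)=\chi(\beta)\,\frac{f(y-\beta)}{f(y)}\,
     \prod_j\left(\frac{\Gamma(l_j(y)+b_j)}
     {\Gamma(l_j(y-\beta)+b_j)}\right)^{m_j}.
$$
\end{theorem}

Proofs can be found in~\cite[Appendix]{SSM}, \cite{LS},
and~\cite[Theorem~2.8.4]{PAYNE}. In Section~\ref{sec:gamma} we use three
normalizations, which only change $\chi$ and $f$. By Gauss's multiplication
formula the $l_j$ may be taken primitive. By the reflection formula one may
prescribe which vector of each pair $\pm l$ is allowed to occur. By the identity
$\Gamma(x+1)=x\Gamma(x)$, factors with the same $l_j$ and with $b_j$ congruent
modulo $\Z$ may be combined.


\end{document}
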